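# Images of compact Berkovich spaces: one domain in each dimension, and a converse to Chevalley's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducros described the image of a morphism of compact Berkovich spaces by means of cells, which are images of Zariski closed sets under quasi-étale morphisms. We remove the quasi-étale morphisms from this description: each can be replaced by the inclusion of a single closed analytic domain. The strata can be taken regular, and the morphism flat over them. We also prove a converse: the images of compact spaces are exactly the closed subanalytic sets. Finally, we show that locally closed subanalytic sets have finite étale cohomology with compact support, and we answer Ducros's question on largest cells.

## 1. Introduction

Fix a complete non-archimedean field $k$, possibly trivially valued, and a subgroup $\Gamma\subset\mathbf R_{>0}$ with $\Gamma\cdot|k^\times|\ne\{1\}$. A *space* is a compact $\Gamma$-strict $k$-analytic space. A *domain* is a $\Gamma$-strict analytic domain. The choice $\Gamma=\mathbf R_{>0}$ gives all compact analytic spaces.

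For a point $x$, let $d_k(x)$ be the residual transcendence degree of $\mathscr H(x)/k$ plus the rational rank of $|\mathscr H(x)^\times|/|k^\times|$. For any subset $T$, put $\dim T=\sup_{x\in T}d_k(x)$.

A subset of an affinoid space is *semianalytic* if it is a finite Boolean combination of sets $\{|a|\le\lambda|b|\}$, with $a,b$ analytic functions and $\lambda\in\Gamma$. A subset of a space $X$ is called:

- an **image** if it is $f(Y)$ for a morphism of spaces $f:Y\to X$;
- **constructible** if it is a finite Boolean combination of images;
- **subanalytic** if it is $f(T)$, where $f:Y\to X$ is a morphism from an affinoid space and $T\subset Y$ is semianalytic.

### Previous results

The image of a flat morphism of spaces is a compact domain (Raynaud [BL2], Ducros [D18]).

For arbitrary morphisms, Ducros introduced cells [D23, Déf. 5.4]. A $0$-cell is a nonempty finite set of rigid points. For $m>0$, an $m$-cell is a nonempty locally closed set $C\subset X$ with the following two properties, where $\partial C=\overline C\setminus C$.

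1. $C$ is the image of a purely $m$-dimensional Zariski closed set under a compact quasi-étale morphism $X'\to X\setminus\partial C$ whose geometric fibres have bounded cardinality.
2. $\partial C$ is a finite union of closures of cells of smaller dimension.

His non-archimedean Chevalley theorem [D23, Th. 5.8] concerns morphisms $f:Y\to X$ with $Y$ nonempty of pure dimension $n$ and generic fibre dimension $d$. It says that $f(Y)$ is the closure of an $(n-d)$-cell, which contains $f(y)$ whenever $d_k(y)=n$. A cell can be partitioned into Zariski closed subsets of domains, with one piece for each fibre cardinality.

Ferreira-Filoramo [FF, Th. 8.2.3] replaced the quasi-étale morphism by a finite family of closed domains. His result is local on source and target and concerns the boundaryless case.

These descriptions do not characterize images. If $0<|\pi|<1$, the subset $\{0\}\cup\bigcup_{n\ge0}\{|t|=|\pi|^n\}$ of the unit disc is the closure of a $1$-cell. It has infinitely many connected components, so it is not an image.

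There is also a model-theoretic theory, begun by Lipshitz [L]. Over algebraically closed, nontrivially valued fields, Lipshitz and Robinson proved that complements of affinoid subanalytic sets are affinoid subanalytic [LR1]; see also [CL, LR2]. Martin transferred subanalytic sets to Berkovich spaces [M2]. He proved finiteness of compactly supported cohomology for locally closed semianalytic sets and for overconvergent subanalytic sets; see [M1] and its introduction.

### New results

**Theorem A (structure of images).** *Let $K$ be an image in a space $X$, with $\dim K\le m$. Let $P\to X$ be any morphism of spaces and $\mathscr F$ a coherent sheaf on $P$. There are images*
$$K=K_m\supset K_{m-1}\supset\dots\supset K_{-1}=\varnothing,\qquad \dim K_i\le i,$$
*such that each $C_i=K_i\setminus K_{i-1}$ has the following properties.*

1. *$C_i$ is a Zariski closed subset of a single closed domain of $X\setminus K_{i-1}$.*
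2. *With its reduced structure, $C_i$ is regular and purely of dimension $i$ (possibly empty).*
3. *The pull-back of $\mathscr F$ to $P\times_XC_i$ is flat over $C_i$.*

To compare this with Ducros's theorem, take $f$ as there, $K=f(Y)$ and $m=n-d$. The points $y$ with $d_k(y)=n$ are dense in $Y$ and satisfy $d_k(f(y))=m$. Hence $C_m$ contains their images, $\overline{C_m}=f(Y)$, and $\partial C_m=K_{m-1}$. This boundary is a finite union of images of irreducible spaces, so the argument can be repeated.

Thus **Ducros's theorem holds with every quasi-étale morphism replaced by the inclusion of one closed domain**. This is global and needs no hypothesis on the boundary. Taking $P=Y$ and $\mathscr F=\mathscr O_Y$ also makes $f$ flat and surjective over each stratum.

**Theorem B (converse).** *A subset $K$ of a space is an image if and only if it is closed and subanalytic. In that case it is the image of a space of dimension $\dim K$, which can be taken quasi-smooth if $\operatorname{char}k=0$.*

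This is a non-archimedean counterpart of Hironaka's uniformization theorem for closed real subanalytic sets [BM, Th. 0.1]. Here "closed" refers to the Berkovich topology.

The proofs of both theorems use the following result.

**Theorem C.** *A subset of a space is subanalytic if and only if it is constructible. In particular, morphisms of spaces send constructible sets to constructible sets.*

I do not claim Theorem C as new in the setting of Lipshitz and Robinson, who describe subanalytic sets in these terms in [LR2]. The proof here is geometric and covers every $k$, every $\Gamma$ and all Berkovich points.

**Theorem D.** *Let $k$ be algebraically closed, and let $\Lambda$ be a finite abelian group whose order is invertible in the residue field. For every locally closed subanalytic subset $T$ of a space $X$, the étale cohomology groups $H^q_c((X,T),\Lambda)$ of the germ $(X,T)$ are finite.*

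This removes the overconvergence hypothesis from Martin's result.

Ducros asks whether the closure of a cell always contains a largest cell with the same closure [D23, Rem. 5.6]. In §7 we show that it does not, even when that closure is an image.

To my knowledge, Theorems A, B and D are new already for strictly analytic spaces over $\mathbf C_p$. The main external input is Ducros's embellishment theorem, recalled as (T5) below.

## 2. Tools

The facts (T1)–(T4) can be found in [B93, D09, D18]. Most are recalled in [D23, §1].

**(T1) Generalities.** Fibre products of spaces are spaces, and they surject onto the set-theoretic fibre products. Hence images are stable under finite unions, finite intersections, preimages and direct images.

Every point of a space has a basis of neighbourhoods that are compact domains. By the Gerritzen–Grauert theorem, a compact domain of an affinoid space is semianalytic. The spaces $X$ and $X_{\rm red}$ have the same domains, Zariski closed sets, images and subanalytic sets. We may therefore assume that $X$ is reduced when convenient.

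**(T2) Dimension.** If $f(y)=x$, then $d_k(y)=d_k(x)+d_{\mathscr H(x)}(y)$. A space has finitely many irreducible components. An irreducible space is equidimensional, and its proper Zariski closed subsets have smaller dimension and are nowhere dense. Local dimension is invariant under ground field extension. Local fibre dimension is Zariski upper semicontinuous [D07, Th. 4.9].

**(T3) Flatness.** The image of a flat morphism of spaces is a compact domain [D18, Th. 9.2.1]. The relative non-flat locus of a coherent sheaf is Zariski closed [D18, Th. 10.3.2]. If the base $X$ is reduced, this locus has no point above any $x$ with $d_k(x)=\dim_xX$ [D18, Th. 10.3.7]. Flatness at a point can be checked at a point above it after a flat base change [D18, §4.5].

**(T4) Quasi-étale morphisms.** These are flat, preserve $d_k$ and local dimension, and preserve and reflect reducedness and regularity. The fibres of a quasi-étale morphism of spaces are finite étale.

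Being Zariski closed is G-local. It also descends along a surjective quasi-étale morphism of spaces $g:N\to V$. Indeed, suppose $g^{-1}(T)$ is Zariski closed. The two pull-backs of its reduced ideal to $N\times_VN$ are reduced ideals with the same zero set, so they agree. The ideal then descends by [D21, Th. 3.3]. This argument is from the proof of [D23, Th. 5.3].

**(T5) Embellishment.** Call $(g:Z\to X,S)$ a *tower* if:

- $g$ is a composite of quasi-étale morphisms and blow-ups between spaces;
- $S\subset Z$ is Zariski closed and contains the preimages of all the centres.

Then $g$ is quasi-étale on $Z\setminus S$. We use the following consequence of [D23, Lemme 4.2 and Th. 4.3].

> Let $f:Y\to X$ be a morphism of reduced spaces, with $Y$ irreducible of dimension $n$. Let $d$ be the minimal local fibre dimension and put $m=n-d$. Then $\dim f(Y)=m$. There exist a tower $(g:Z\to X,S)$, a reduced closed analytic subspace $F\subset Z$ of pure dimension $m$, and a space $Y'$ with surjective morphisms $u:Y'\to Y$ and $f':Y'\to F$, such that $f'$ is flat and
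> $$fu=gf',\qquad g(S)\subset f(Y),\qquad \dim g(S)<m.$$

In particular $f(Y)=g(F)$.

**(T6) Formal models.** The *strict case* is the case $\Gamma=\{1\}$. In that case every space $X$ has an admissible formal model $\mathfrak X$. We use the following facts [BL1, §4; BL2, Th. 5.2; GRW, §2.13].

- The reduction map $\mathrm{sp}:X\to\mathfrak X_s$ to the special fibre is surjective. Preimages of open sets are compact domains.
- Every compact domain is such a preimage after an admissible blow-up.
- Every morphism extends to given models after an admissible blow-up of the source.
- A model of a flat morphism becomes flat after an admissible blow-up of the target and strict transform.

For general $\Gamma$, finitely many spaces and compact domains become strict over a suitable nontrivially valued field $k_r=k\{r^{-1}t,rt^{-1}\}$, where $r$ is a tuple of elements of $\Gamma$. A compact strictly $k_r$-analytic space is a space over $k$. In particular $X_r=X\widehat\otimes_kk_r\to X$ is a surjective morphism of spaces.

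A *chart* over $X$ is a morphism of spaces $f:Y\to X$, together with a compact domain $V\subset Y$ and a Zariski closed set $E\subset Y$. It *presents* the set $f(Y\setminus(V\cup E))$.

**Lemma 2.1.** *A set is subanalytic if and only if it is presented by a chart. One can take $Y$ to be a finite disjoint union of irreducible reduced affinoid spaces, and $E$ nowhere dense.*

*Subanalytic sets are $\sigma$-compact. They are stable under finite unions, finite intersections, preimages and direct images.*

*Proof.* A semianalytic set is a finite union of sets defined by finitely many conditions $|a_i|\le\lambda_i|b_i|$ and $|c_j|<\mu_j|e_j|$. For such a set, adjoin variables $u_i,w_j$ of radii $\lambda_i,\mu_j$, subject to $a_i=u_ib_i$ and $c_j=w_je_j$. Put $V=\bigcup_j\{|w_j|=\mu_j\}$ and $E=\{\prod_je_j=0\}$. This chart presents the set.

Conversely, given a chart, cover $Y$ by finitely many affinoid domains. Replace $Y$ by the disjoint union of those of their reduced irreducible components that are not contained in $E$. The presented set is unchanged, and $Y\setminus(V\cup E)$ is now semianalytic by (T1).

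Semianalytic sets are $\sigma$-compact, hence so are their continuous images. The stability properties follow by taking disjoint unions, fibre products and composites of charts. ∎

## 3. Proof of Theorem C

**Lemma 3.1.** *Let $f:Y\to X$ be a morphism of spaces and let $T\subset X$. If $f^{-1}(T)$ is constructible, so is $T\cap f(Y)$.*

*Proof.* Write $f^{-1}(T)$ as a Boolean combination of images $K_1,\dots,K_r$. Put $K_I=\bigcap_{i\in I}K_i$, with $K_\varnothing=Y$. For $x\in f(Y)$, put
$$\mathcal I(x)=\{I: x\in f(K_I)\}.$$
Choose a maximal $I\in\mathcal I(x)$ and a point $y\in K_I$ above $x$. By maximality, $\{i:y\in K_i\}=I$. So $I$ determines whether $y\in f^{-1}(T)$, that is, whether $x\in T$. Hence $T\cap f(Y)$ is a Boolean combination of the images $f(K_I)$. ∎

Call a set *bi-subanalytic* if both it and its complement are subanalytic. Let $\mathcal B$ denote either the class of constructible sets or the class of bi-subanalytic sets. Both classes have the following properties.

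- **(i)** $\mathcal B(X)$ is a Boolean algebra containing all compact domains and Zariski closed sets, and $\mathcal B$ is stable under preimages.
- **(ii)** If $f(Y)\in\mathcal B(X)$ and $f^{-1}(T)\in\mathcal B(Y)$, then $T\cap f(Y)\in\mathcal B(X)$.

Property (i) follows from (T1) and Lemma 2.1. For constructible sets, (ii) is Lemma 3.1. For bi-subanalytic sets, note that $T\cap f(Y)=f(f^{-1}(T))$, and that its complement is $(X\setminus f(Y))\cup f(Y\setminus f^{-1}(T))$.

**Lemma 3.2.** *Let $(g:Z\to X,S)$ be a tower. If $W\in\mathcal B(Z)$ is disjoint from $S$, then $g(W)\in\mathcal B(X)$.*

*Proof.* It suffices to treat one step of the tower.

Suppose first that $g$ is a blow-up and that $W$ avoids the preimage of the centre. Then $W=g^{-1}(g(W))$, and $g(Z)$ is Zariski closed because $g$ is proper. So (ii) applies.

Now suppose that $g$ is quasi-étale. As in [D23, Th. 5.3], we count points in the fibres. Replace $Z$ by the disjoint union of a finite affinoid cover, and pull back $W$. Then $g$ is separated, so its diagonal is open and closed.

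For $e\ge1$, let $Z^{[e]}$ be the complement of all the diagonals in the $e$-fold fibre power of $Z$ over $X$. It is a space, with projections $p_1,\dots,p_e$ to $Z$ and a quasi-étale morphism $\pi_e$ to $X$. Its image $X_e$ is the set of points whose geometric fibre has at least $e$ elements. By (T3), the $X_e$ are compact domains. They decrease and have empty intersection, so $X_e=\varnothing$ for large $e$.

If $t\in Z^{[e]}$ lies over $x\notin X_{e+1}$, then $p_1(t),\dots,p_e(t)$ exhaust $g^{-1}(x)$. Therefore
$$\pi_e^{-1}\bigl(g(W)\setminus X_{e+1}\bigr)=\Bigl(\bigcup_ip_i^{-1}(W)\Bigr)\setminus\pi_e^{-1}(X_{e+1}).$$
By (i) and (ii), $g(W)\cap(X_e\setminus X_{e+1})\in\mathcal B(X)$. Take the union over $e$. ∎

**Constructible sets are subanalytic.** It suffices to show that every image $K=f(Y)$ is bi-subanalytic. We use induction on $\dim K$, starting from the empty set. We may assume that $X$ and $Y$ are reduced and that $Y$ is irreducible. By (T5),
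$$K=g(F\setminus S)\cup g(S).$$
The first set is bi-subanalytic by Lemma 3.2, and the second by induction. ∎

For the reverse inclusion, we adapt Raynaud's argument for flat images.

**Lemma 3.3.** *If $f:Y\to X$ is a flat morphism of spaces and $V\subset Y$ is a compact domain, then $f(Y\setminus V)$ is constructible.*

*Proof.* The preimage of $f(Y\setminus V)$ in $X_r$ is $f_r(Y_r\setminus V_r)$. By (T6) and Lemma 3.1, we may thus assume that we are in the strict case. Choose a flat model $\mathfrak f:\mathfrak Y\to\mathfrak X$ such that $V=\mathrm{sp}^{-1}(O)$ for an open set $O\subset\mathfrak Y_s$.

For $x\in X$, flatness shows that $\mathfrak Y\times_{\mathfrak X}\operatorname{Spf}\mathscr H(x)^\circ$ is an admissible model of $Y_x$. Its special fibre is obtained from $\mathfrak f_s^{-1}(\mathrm{sp}(x))$ by a field extension, and its reduction map is surjective. Hence
$$f(Y\setminus V)=\mathrm{sp}^{-1}\bigl(\mathfrak f_s(\mathfrak Y_s\setminus O)\bigr).$$
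By Chevalley's theorem for schemes, this is a Boolean combination of compact domains. ∎

**Subanalytic sets are constructible.** Let $T=f(Y\setminus(V\cup E))$ be presented by a chart. We use induction on $\dim f(Y)$, starting from $Y=\varnothing$. We may assume that $X$ and $Y$ are reduced, $Y$ is irreducible, and $E\ne Y$. Use the notation of (T5).

Let $E'\subset E$ be the Zariski closed set on which $E\to X$ has local fibre dimension at least $d$. For $x\in f(E')$, (T2) gives
$$d_k(x)\le\dim E-d<m.$$
So $B=f(E')\cup g(S)$ is an image of dimension less than $m$.

Write $B$ as the image of a space $R$. Then $T\cap B$ is presented by the pulled-back chart on $Y\times_XR$. This space maps into $B$, so $T\cap B$ is constructible by induction.

Let $x\notin B$. Then $\dim E_x<d$, while every nonempty open subset of $Y_x$ has dimension at least $d$. So $Y_x\setminus V$ is nonempty if and only if $Y_x\setminus(V\cup E)$ is nonempty. Put $W=f'(Y'\setminus u^{-1}(V))$. Since $u$ is surjective,
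$$T\setminus B=f(Y\setminus V)\setminus B=g(W\setminus S)\setminus B.$$
By Lemma 3.3, $W$ is constructible in $F$, hence in $Z$. By Lemma 3.2, $T\setminus B$ is constructible. This proves Theorem C. ∎

## 4. Proof of Theorem A

We may assume that $X$ is reduced. By descending induction, it suffices to construct $B=K_{m-1}$ and to prove (1)–(3) for $C=K\setminus B$.

Write $K$ as a finite union of images of irreducible reduced spaces. Let $B_0$ be the union of those images that have dimension less than $m$. Apply (T5) to the others and take disjoint unions. We obtain a morphism $g:Z\to X$ and Zariski closed sets $F,S\subset Z$ such that:

- $g$ is quasi-étale on $Z\setminus S$;
- $F$, with its reduced structure, is purely of dimension $m$;
- $K=g(F)\cup B_0$;
- $g(S)\subset K$ and $\dim g(S)<m$.

The set $g^{-1}(K)$ need not be Zariski closed. We will show that, away from a set of smaller dimension, $F$ is open in it.

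**Step 1: the exceptional set.** Let $Q\subset F$ be the union of the singular locus of $F$ and the projection of the locus in $P\times_XF$ where the pull-back of $\mathscr F$ is not $F$-flat. Since $F$ is reduced, its singular locus is Zariski closed and nowhere dense [D09]. Together with (T3), this shows that $Q$ is an image of dimension less than $m$.

Let $p,q:Z\times_XZ\to Z$ be the projections. Let $G$ be the union of the irreducible components of $q^{-1}(F)$ that are *not* contained in $p^{-1}(F)$. Put
$$H=G\cap p^{-1}(F),\qquad B=B_0\cup g(S)\cup g(Q)\cup g(p(H)).$$
Then $B$ is an image contained in $K$.

We claim that $\dim B<m$. It suffices to show that $d_k(t)<m$ for every $t\in H$ with $p(t)\notin S$. Near such a point $q$ is quasi-étale, so $\dim_tq^{-1}(F)=m$. A component $G_0$ of $G$ through $t$ therefore has dimension at most $m$. The point $t$ lies in the proper Zariski closed subset $G_0\cap p^{-1}(F)$ of $G_0$. So $d_k(t)<m$, as claimed.

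**Step 2: isolating $F$.** Put
$$\Omega=Z\setminus g^{-1}(B),\qquad\Omega'=\Omega\setminus p(G).$$
Both sets are open, and $g$ is quasi-étale on them. By (T1) and the definition of $G$,
$$g^{-1}(g(F))=p(q^{-1}(F))\subset F\cup p(G).$$
Also $F\cap p(G)=p(H)$ is disjoint from $\Omega$. It follows that
$$g^{-1}(K)\cap\Omega'=F\cap\Omega'=F\cap\Omega,\qquad g(F\cap\Omega)=C.\tag{4.1}$$

**Step 3: the domain.** By Theorem C, $\Omega$ is subanalytic, hence $\sigma$-compact. It is also locally compact. Write $\Omega=\bigcup_{j\ge0}A_j$, with $A_j$ compact and contained in the interior of $A_{j+1}$. Put $A_j=\varnothing$ for $j<0$.

By (4.1), each compact set $F\cap(A_j\setminus\operatorname{int}A_{j-1})$ can be covered by finitely many compact domains contained in $\Omega'\setminus A_{j-2}$. We obtain compact domains $N_\alpha\subset\Omega'$ that cover $F\cap\Omega$ and form a locally finite family in $\Omega$.

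By (T3), each $V_\alpha=g(N_\alpha)$ is a compact domain. The preimage under $g$ of a compact subset of $X\setminus B$ is a compact subset of $\Omega$. So the family $(V_\alpha)$ is locally finite in $X\setminus B$. Its union $V$ is therefore a closed domain of $X\setminus B$, G-covered by the $V_\alpha$. It contains $C$.

By (4.1), the preimage of $C\cap V_\alpha$ under the surjective quasi-étale morphism $N_\alpha\to V_\alpha$ is the Zariski closed set $F\cap N_\alpha$. By (T4), $C\cap V_\alpha$ is Zariski closed in $V_\alpha$, and hence $C$ is Zariski closed in $V$. This proves (1).

Give $C$ its reduced structure. Then $C\times_VN_\alpha$ is reduced, so it equals $F\cap N_\alpha$ as an analytic space. Thus the morphisms $F\cap N_\alpha\to C$ are quasi-étale and jointly surjective. Their sources avoid $Q$. Properties (2) and (3) now descend to $C$ by (T3) and (T4). ∎

## 5. Proof of Theorem B

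The main point is a property of reductions of subanalytic sets.

**Proposition 5.1.** *In the strict case, let $\mathfrak X$ be a formal model of $X$, and let $T\subset X$ be subanalytic. Then $\mathrm{sp}(T)$ is constructible in $\mathfrak X_s$. If $T$ is open, then $\mathrm{sp}(T)$ is closed.*

*Proof.* Write $T=f(Y\setminus(V\cup E))$ with $E$ nowhere dense. Choose a model $\mathfrak f:\mathfrak Y\to\mathfrak X$ such that $V=\mathrm{sp}^{-1}(O)$, with $O\subset\mathfrak Y_s$ open.

We first show that no fibre of $\mathrm{sp}:Y\to\mathfrak Y_s$ is contained in $E$. Given $t\in\mathfrak Y_s$, choose $y$ above $t$ and put $k'=\mathscr H(y)$. The point $y$ lifts to a $k'$-rational point of $Y_{k'}$. This point reduces to a closed point $t'$, above $t$, of the special fibre of the extended model. The set $\mathrm{sp}^{-1}(t')$ is nonempty and open. By (T2), $E_{k'}$ is nowhere dense, so $\mathrm{sp}^{-1}(t')$ has a point outside $E_{k'}$. The image of that point in $Y$ lies in $\mathrm{sp}^{-1}(t)\setminus E$.

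It follows that $\mathrm{sp}(T)=\mathfrak f_s(\mathfrak Y_s\setminus O)$. This set is constructible by Chevalley's theorem for schemes.

Suppose now that $T$ is open, and let $x\in T$. The compact set $X\setminus T$ is contained in a compact domain $N$ that avoids $x$. Choose an admissible blow-up $\beta:\mathfrak X'\to\mathfrak X$ such that $N$ is the preimage of an open set $O'\subset\mathfrak X'_s$. By surjectivity of reduction,
$$\mathrm{sp}(X\setminus N)=\beta_s(\mathfrak X'_s\setminus O').$$
This set is closed because $\beta_s$ is proper. It contains $\mathrm{sp}(x)$ and is contained in $\mathrm{sp}(T)$. So the constructible set $\mathrm{sp}(T)$ is stable under specialization, and is therefore closed. ∎

*Proof of Theorem B.* Images are closed and subanalytic. Conversely, let $K\subset X$ be closed and subanalytic.

For suitable $r$, the preimage of $K$ in $X_r$ is closed and subanalytic in the strict sense over $k_r$. If it is the image of a compact strictly $k_r$-analytic space, then composing with $X_r\to X$ shows that $K$ is an image. So we may assume that we are in the strict case.

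Write $K=f(Y\setminus(V\cup E))$ with $E$ nowhere dense. The set $Y\setminus(V\cup E)$ is dense in the open set $Y\setminus V$. Since $f^{-1}(K)$ is closed, it contains $Y\setminus V$. Thus
$$U=Y\setminus f^{-1}(K)$$
is an open subset of $Y$ contained in $V$. It is subanalytic by Theorem C.

Choose a model $\mathfrak Y$ such that $V=\mathrm{sp}^{-1}(O)$ with $O$ open. By Proposition 5.1, $\mathrm{sp}(U)$ is closed in $\mathfrak Y_s$. Hence
$$N=\mathrm{sp}^{-1}\bigl(\mathfrak Y_s\setminus\mathrm{sp}(U)\bigr)$$
is a compact domain. It avoids $U$, and it contains $Y\setminus V$ because $\mathrm{sp}(U)\subset O$. Therefore
$$K\subset f(Y\setminus V)\subset f(N)\subset K,$$
and $K=f(N)$ is an image.

Return to arbitrary $\Gamma$. Write the image $K$ as a finite union of images of irreducible reduced spaces, and apply (T5) to each. The disjoint union of the resulting spaces $F$ has dimension $\dim K$ and image $K$.

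Finally, suppose that $\operatorname{char}k=0$. Cover this space by finitely many reduced affinoids $\mathscr M(A)$. Each $A$ is excellent [D09], so $\operatorname{Spec}A$ has a resolution of singularities by a blow-up [Te]. Its analytification is a regular space of the same dimension that surjects onto $\mathscr M(A)$. In characteristic zero, regular spaces are quasi-smooth. ∎

## 6. Proof of Theorem D

Write $H^q_c(T)$ for $H^q_c((X,T),\Lambda)$. We use three theorems of Berkovich.

- **(a)** For a morphism of spaces $f$, the stalks of $R^qf_*\Lambda$ are the cohomology groups of the geometric fibres [B93, Th. 5.3.1].
- **(b)** Cohomology with coefficients in $\Lambda$ is invariant under extension of algebraically closed complete ground fields [B93, Th. 7.6.1].
- **(c)** For every space $Y$ over the algebraically closed field $k$, the groups $H^q(Y,\Lambda)$ are finite [B15, Th. 1.1.1]. The trivially valued case follows using (b).

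First let $K=f(Y)$ be an image. We apply the standard argument of cohomological descent. Let $f_\bullet:Y_\bullet\to X$ be the Čech nerve of $f$, so that $Y_p$ is the $(p+1)$-fold fibre power of $Y$ over $X$.

By (a), the stalk at $x$ of the complex $p\mapsto R^qf_{p*}\Lambda$ is the complex $p\mapsto H^q(Y_{p,\bar x},\Lambda)$. It is zero if $x\notin K$.

If $x\in K$, then by (b) we may extend the ground field until $Y_{\bar x}$ has a rational point. That point gives a contracting homotopy of the augmented Čech nerve. So the complex is exact for $q>0$, and is a resolution of $\Lambda$ for $q=0$.

The augmentation $\Lambda\to Rf_{\bullet*}\Lambda$ therefore identifies $Rf_{\bullet*}\Lambda$ with the direct image of $\Lambda$ from the closed germ $(X,K)$. We obtain a first-quadrant spectral sequence
$$E_1^{p,q}=H^q(Y_p,\Lambda)\ \Longrightarrow\ H^{p+q}_c(K).$$
By (c), all the groups $H^q_c(K)$ are finite. By the long exact sequence for a closed subset and its open complement [B93, Prop. 5.2.6], the same holds for a difference of two images.

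Now let $T$ be locally closed and subanalytic. By Theorem C, it is a Boolean combination of images $K_1,\dots,K_r$. Let $N_j$ be the set of points lying in at least $j$ of them; this is an image. The sets $T\cap N_j$ form a finite filtration of $T$ by closed subsets. Each $T\cap(N_j\setminus N_{j+1})$ is a topological disjoint union of some of the sets
$$\Bigl(\bigcap_{i\in I}K_i\Bigr)\setminus N_{j+1},\qquad |I|=j.$$
These are differences of two images. The long exact sequences now show that every $H^q_c(T)$ is finite. ∎

## 7. There need not be a largest cell

**Proposition 7.1.** *Let $k$ be algebraically closed and nontrivially valued, and let $X=\mathscr M(k\{x,y,z\})$. The image*
$$D=\{|z|\le|y|\}\cup\{|x|=1\}$$
*is the closure of a $3$-cell, but there is no largest $3$-cell with closure $D$.*

*Proof.* The set $D$ is the image of $X\sqcup\{|x|=1\}$ under $(x,y,w)\mapsto(x,y,wy)$ and the inclusion. Let $L=\{y=z=0\}\subset D$, and let $\eta$ be the Gauss point of the disc $L$. The preimage of $L$ is nowhere dense, so $D\setminus L$ is dense in $D$.

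For $a\in k$ with $|a|=1$, put $B_a=L\cap\{|x-a|=1\}$. This is a closed $1$-cell. The open sets
$$\{y\ne0\},\qquad\{|z|>|y|\},\qquad\{|x-a|<1\}$$
cover $X\setminus B_a$. The traces of $D$ on them are, respectively, $\{|z/y|\le1\}\cup\{|x|=1\}$, the set $\{|x|=1\}$, and the whole open set. So $D\setminus B_a$ is a closed domain of $X\setminus B_a$. It is therefore a $3$-cell with closure $D$.

Suppose that $C$ is a largest such cell. Then
$$\partial C\subset\bigcap_{|a|=1}B_a=(L\cap\{|x|<1\})\cup\{\eta\}.\tag{7.1}$$

A purely $3$-dimensional Zariski closed subset of an analytic space quasi-étale over $X$ is open, since that space is regular of pure dimension $3$. By (T3), $C$ is thus a union of compact domains of $X$. So $C$ is a neighbourhood of each of its $k$-points.

For $c\in k$ with $|c|<1$, the set $D$ is not a neighbourhood of $(c,0,0)$, because $(c,0,\varepsilon)\notin D$ for $\varepsilon\ne0$. All these points therefore lie in the closed set $\partial C$. Hence $\eta\in\partial C$.

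By the definition of a cell, $\eta\in\overline{C'}\subset\partial C$ for some cell $C'$. This cell lies in $L$, and $0$-cells are finite sets of $k$-points. So $C'$ is a $1$-cell and $\eta\in C'$.

Now $C'$ is the image of a reduced analytic space mapping to $L$. By (T3), this morphism is flat near any preimage of $\eta$. So $C'$ contains a compact domain of $L$ that contains $\eta$. Such a domain contains all but finitely many residue discs of $L$. This contradicts (7.1). ∎
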